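# On the existence and decay of the non-equilibrium non-stationary state in the coupled modified Bernoulli map lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akimoto found numerically that the time averages in a coupled modified Bernoulli map lattice are random and spatially inhomogeneous. We prove that this non-equilibrium non-stationary state exists in the joint limit of long averaging time and weak coupling $\varepsilon$, for every lattice size and every exponent $B>2$, and we give its law explicitly. The relevant coupling scale changes at $B=5/2$. For $B>5/2$, which includes the simulated value $B=3$, the state decays on the time scale $1/\varepsilon$: the time averages of the sites pass from independent generalized arcsine variables to a single common one.

## 1. Introduction

Statistical mechanics obtains macroscopic observables by averaging microscopic ones over time. When the invariant measure is infinite, such an average can remain random however long it is taken. For interval maps with indifferent fixed points, occupation averages obey Lamperti's generalized arcsine law [2, 3], and functional and multidimensional versions are known [4, 5]. Akimoto [1] used this randomness to classify the states of extended systems. A state is *non-equilibrium non-stationary* if the averages over subsystems are random and no two of them coincide at all times. The evidence in [1] for such a state is a simulation of a diffusively coupled lattice.

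The rigorous theory of coupled maps treats other regimes, such as uniformly expanding maps [6, 7] and mean-field intermittent maps with a finite stationary measure [8]. Sala, Manchein and Artuso [9] simulated two coupled intermittent maps of finite measure. They found a coupling-dependent crossover time, and noted that the coupling makes the indifferent fixed point contract transversally to the diagonal. This contraction is the main obstacle in the infinite measure case, where orbits spend most of their time near that point. We know of no earlier limit theorem for the time averages of such a lattice.

Here we obtain one for the lattice of [1] itself. As in the symbolic approach of [6], each coupled orbit is compared with the uncoupled orbit that has the same itinerary. The main new step is to show that the Jacobian of this correspondence is uniformly integrable and has an explicit limit.

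Section 2 states the results. Section 3 derives the limit law and the existence of the state, and Section 4 proves its decay.

## 2. Non-equilibrium non-stationary state at weak coupling

**The lattice.** Fix $K\ge2$ and $B>2$. Put $\beta=B-1$, $\alpha=1/\beta$ and $\varphi(x)=x|x|^\beta$. The lattice of [1] acts on $X=[-1,1]^K$ by

$$x(n+1)=(1-\varepsilon)T_\varepsilon(x(n))+\varepsilon Px(n),\tag{1}$$

where $(Px)_1=x_2$, $(Px)_K=x_{K-1}$, and $(Px)_i=(x_{i-1}+x_{i+1})/2$ otherwise. In each coordinate,

$$T_\varepsilon(x)=\begin{cases}x+(1-2\varepsilon)2^\beta\varphi(x),&|x|\le1/2,\\(1-\varepsilon)(3\operatorname{sgn}x-4x),&|x|\ge1/2.\end{cases}$$

The macroscopic observable of a subsystem $A\subset\{1,\dots,K\}$ is

$$F_A(n)=\frac1{N|A|}\sum_{k=n-N+1}^{n}\sum_{i\in A}\mathbf 1\{x_i(k)\ge0\}.$$

We let $N\to\infty$ and $\varepsilon\to0$ with

$$\varepsilon N^\alpha b(N)\to\theta\in[0,\infty),\tag{2}$$

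where $b$ is given in Table 1. Put $\gamma=\lim\varepsilon N$ and $\delta=\frac12(\beta N)^{-\alpha}$.

| Exponent | $b(\ell)$ | $\theta$ | $\gamma$ | Forcing $G_i(s)$ |
|---|---|---|---|---|
| $B>5/2$ | $\ell^{1-\alpha}$ | $\lim\varepsilon N$ | $\theta$ | p.v. $\int_0^sZ_i$ |
| $B=5/2$ | $\ell^{1/3}\sqrt{1+\log\ell}$ | $\lim\varepsilon N\sqrt{\log N}$ | $0$ | $\kappa W_i(L_i(s))$ |
| $2<B<5/2$ | $\ell^{\alpha/2}$ | $\lim\varepsilon N^{3\alpha/2}$ | $0$ | $\kappa W_i(L_i(s))$ |

*Table 1. The three regimes.*

**Distributions of time average.** Under $\mathbb P_0$, give each site independently a Poisson process on $(0,\infty)\times\mathbb R$ with Lebesgue intensity, and a Brownian motion $W_i$ independent of it. An atom $(v,u)$ has *local time* $v$ and *mark* $u$. It defines an *excursion* $[g,d)$ by

$$g=\sum_{(v',u'):\,v'<v}|u'|^{-\beta},\qquad d=g+|u|^{-\beta}.$$

On this excursion put $Z_i(s)=\operatorname{sgn}(u)(d-s)^{-\alpha}$ and $L_i(s)=v$, and extend $L_i$ continuously. Thus $\dot Z_i=\alpha\varphi(Z_i)$. Each fixed positive time is almost surely interior to an excursion. In Table 1, the principal value discards the excursions shorter than $\eta$ and lets $\eta\to0$. The constant $\kappa=\kappa(B)>0$ is fixed in Lemma 1.

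For a horizon $\tau>0$, consider the equation

$$dw_i=\bigl\{\alpha[\varphi(Z_i+w_i)-\varphi(Z_i)]+\gamma[(Pw)_i-w_i-Z_i]\bigr\}ds+\theta\,d(PG)_i,\qquad w(\tau)=0,\tag{3}$$

imposed inside each excursion of site $i$. Put $Y=Z+w$ and

$$D=\exp\Bigl\{K\gamma\tau+(1+\alpha)\sum_i\int_0^\tau\bigl(|Z_i|^\beta-|Y_i|^\beta\bigr)ds\Bigr\}.\tag{4}$$

**Theorem 1.** *Let $x(0)$ have any fixed density on $X$, and assume (2).*

*(a) Almost surely, (3) has a unique bounded solution and the integral in (4) converges absolutely. Moreover, $\mathbb Q=D\,\mathbb P_0$ is a probability measure.*

*(b) The process $\delta^{-1}x(\lfloor sN\rfloor)$ converges in law to $Y$ under $\mathbb Q$, both for convergence in measure on $[0,\tau]$ and for finite-dimensional distributions on $(0,\tau]$.*

*(c) Jointly over all subsystems and uniformly on $[1,\tau]$, $F_A(\lfloor sN\rfloor)$ converges in law to*

$$\Phi_A(s)=\frac1{|A|}\sum_{i\in A}\int_{s-1}^s\mathbf 1\{Y_i(t)>0\}\,dt.$$

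By (b), the laws for different $\tau$ are consistent, so $Y$ is defined on $[0,\infty)$. Write $\Phi_i$ for $\Phi_{\{i\}}$. For $\theta=0$ we have $Y=Z$ and $D=1$. The $\Phi_i(1)$ are then independent with Lamperti's density [2, 10],

$$\frac{\sin\pi\alpha}{\pi}\,\frac{p^{\alpha-1}(1-p)^{\alpha-1}}{p^{2\alpha}+2p^\alpha(1-p)^\alpha\cos\pi\alpha+(1-p)^{2\alpha}},\qquad 0<p<1.$$

**Existence and decay of the state.**

**Theorem 2.** *For every $\theta\in[0,\infty)$ the limit state is non-equilibrium non-stationary. For each $s\ge1$, the law of $(\Phi_1(s),\dots,\Phi_K(s))$ has support $[0,1]^K$. For disjoint nonempty $A,A'$, the functions $\Phi_A$ and $\Phi_{A'}$ almost surely differ somewhere on $[1,2]$.*

**Theorem 3.** *Let $B>5/2$. As $\theta\to\infty$, $(\Phi_1,\dots,\Phi_K)$ converges in law, locally uniformly, to $(\Phi^\circ,\dots,\Phi^\circ)$, where $\Phi^\circ$ is the one-site process for $\theta=0$.*

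## 3. Derivation of the limit law

Put $M=\lfloor\tau N\rfloor$. Constants $C,c>0$ do not depend on $N$, vectors carry the maximum norm, and $O_P$ denotes a bound in probability. By (2), $\varepsilon M=O(1)$ and $\varepsilon M^\alpha\to0$. The function $\ell^{\alpha-1}b(\ell)$ is nondecreasing and at least $1$, and $b(\ell)/b(M)\le(\ell/M)^{1/3}$ for $\ell\le M$.

**The uncoupled map.** The map $T=T_0$ sends each of its three cells onto $[-1,1]$. Cut an orbit $z(n)$ into *blocks*, each ending at its first point in an outer cell. Let $r(u)$ be the length of the block starting at $u$. Put $Uu=T^{r(u)}u$ and $u_k=U^kz(0)$. We use the following classical facts [11, 12].

- We have $|u|\sim\frac12(\beta r(u))^{-\alpha}$ as $u\to0$. Hence $\ell$ consecutive points of one block have total modulus $O(\ell^{1-\alpha})$.
- Each branch $\{r=\ell,\ \pm u>0\}$ is mapped onto $[-1,1]$ with $|U'|\asymp\ell^{1+\alpha}$ and bounded distortion. For $u,u'$ in one branch, $\sum_{n<r}|T^nu-T^nu'|\le C|Uu-Uu'|$.
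- The map $U$ preserves a probability $\mu=h\,du$, with $h$ even, positive and Lipschitz. Its transfer operator $\mathcal L$ has a spectral gap on Lipschitz functions. The weight of a branch $J$ in $\mathcal L$ has Lipschitz norm $O(\mu(J))$.

Let $a(u)$ be the sum of the block starting at $u$, and let $a_\ell=a\mathbf 1\{r\le\ell\}$. These functions are odd, $|a|\asymp r^{1-\alpha}$, and $\ell^\alpha\|a_\ell\|_2^2\asymp b(\ell)^2$. Gordin's decomposition, with $\chi_\ell=\sum_{k\ge1}\mathcal L^ka_\ell$, gives

$$a_\ell=m_\ell+\chi_\ell\circ U-\chi_\ell,\qquad\mathcal Lm_\ell=0,\qquad\|\chi_\ell\|_{\rm Lip}\le C\|a_\ell\|_1.$$

Doob's inequality for the reverse martingale yields

$$\Bigl\|\max_{k\le p}\Bigl|\sum_{j<k}a_\ell(u_j)\Bigr|\Bigr\|_2\le C(p\ell^{-\alpha})^{1/2}b(\ell).\tag{5}$$

The next lemma combines limit theorems of known types [13, 14]. We prove the joint form that we need.

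**Lemma 1.** *Let $z(0)$ have a fixed density on $X$ and evolve by $T$ at each site. The orbits for different $N$ can be realized on one probability space so that, almost surely, the following holds at every site. Each excursion is the limit of a block with time divided by $N$. Inside it, $\delta^{-1}z_i(\lfloor sN\rfloor)\to Z_i(s)$ locally uniformly. Finally, locally uniformly on $[0,\infty)$,*

$$\varepsilon\delta^{-1}\sum_{n<sN}z_i(n)\to\theta G_i(s).$$

*Proof.* By Skorokhod's theorem, convergence in law suffices. Deleting the first $k$ blocks at each site does not affect the limits, and the law after $k$ blocks tends to $\mu^{\otimes K}$ in total variation. So we treat one site under $\mu$. Give block $k$ the local time $h(0)\delta k$ and the mark $u_k/\delta$.

For $B>5/2$ put $m=0$. For $B\le5/2$ put $m=m_\ell$ with $\ell=N\log N$. With probability tending to one, none of the first $O(1/\delta)$ blocks is longer than $\ell$. For $B\le5/2$ we also have $\|m\|_\infty=o(b(N))$, and $\|m\|_2^2/(\delta b(N)^2)$ has a positive limit. Indeed, $\chi_\ell$ converges uniformly because $a\in L^1$. If $B<5/2$, then $a$ is unbounded and in $L^2$. If $B=5/2$, then $\|a_\ell\|_2^2\sim C\log\ell$.

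Let $f$ be continuous with compact support. Let $f_N$ be constant on branches, obtained by evaluating $f(u/\delta)$ at one point of each. Uniformly,

$$\mathcal Le^{\mathrm i(\lambda m/b(N)+f_N)}=1-\frac{\lambda^2\mathcal L(m^2)}{2b(N)^2}+\mathcal L(e^{\mathrm if_N}-1)+o(\delta).$$

The two middle terms have Lipschitz norm $O(\delta)$. By the spectral gap, their sums over $O(1/\delta)$ consecutive $u_k$ have variance $O(\delta)$. Their means are asymptotic to $-C\lambda^2\delta$ and $h(0)\delta\int(e^{\mathrm if}-1)du$.

Read backwards, $(u_k)$ is a Markov chain with kernel $\mathcal L$. The products of conditional characteristic functions therefore converge in probability to nonzero constants, also when $\lambda$ and $f$ are step functions of local time. By the principle of conditioning [15], the unconditional characteristic functions have the same limits. Thus the marks converge to the Poisson process, and the sums of $m/b(N)$ converge to a multiple of an independent Brownian motion. The martingale functional limit theorem [16, Ch. VIII] gives tightness.

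Among $O(1/\delta)$ blocks, those shorter than $\eta N$ have expected total length $O(\eta^{1-\alpha}N)$. This gives the convergence of the blocks, of $z/\delta$, and of the rescaled block count to $L$. For $B\le5/2$ an unfinished block contributes $o(b(N))$, so the last assertion follows and determines $\kappa$. For $B>5/2$, (5) shows that blocks shorter than $\eta N$ contribute $O_P(\eta^{1-3\alpha/2})$ to $(\delta N)^{-1}\sum z(n)$, uniformly in time. This gives both the existence of the continuous principal value and convergence to it. ∎

For an interval $I$ of times, let $S(I)$ be the maximum of $|\sum_{n\in I'}z(n)|$ over subintervals $I'\subset I$.

**Lemma 2.** *Let $z(0)$ be uniform on $[-1,1]$. Then $ES(I)\le Cb(|I|)$. For each $\lambda>0$ and all large $N$, uniformly over deterministic disjoint intervals $I_k\subset[0,M)$,*

$$E\exp\Bigl(\lambda\varepsilon\sum_k|I_k|^\alpha S(I_k)\Bigr)\le C_\lambda.$$

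*Proof.* Let $\mathcal F_n$ record the branches of the blocks starting before $n$. Given $\mathcal F_n$, the initial point of the next block has density between $c$ and $C$.

Let $I=[n,n+\ell)$. Incomplete blocks contribute $O(\ell^{1-\alpha})$ to $S(I)$. Each new block is longer than $\ell$ with conditional probability at least $c\ell^{-\alpha}$. So $I$ contains more than $j\ell^\alpha$ blocks with probability at most $Ce^{-cj}$. By (5) and Cauchy–Schwarz,

$$E[S(I)\mid\mathcal F_n]\le Cb(\ell)\sum_{j\ge1}\sqrt j\,e^{-cj/2}\le Cb(\ell).$$

Put $V_n=\varepsilon\sum_k|I_k|^\alpha S(I_k\cap[0,n))$. A window of length $\ell$ meets at most two $I_k$ that it does not contain. Since $S$ is subadditive and $\ell^\alpha b(\ell)$ is superadditive,

$$E[V_{n+\ell}-V_n\mid\mathcal F_n]\le C\varepsilon M^\alpha b(\ell)\le C(\ell/M)^{1/3}.$$

The steps of $V$, and the oscillation of $V_n$ on atoms of $\mathcal F_n$, are $O(\varepsilon M^\alpha)=o(1)$. Hence $V'_n=\max_{k\le n}E[V_k\mid\mathcal F_k]$ is adapted, nondecreasing, and uniformly within $o(1)$ of $V_n$.

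Divide $[0,M]$ into a bounded number of windows $(p,q]$, so short that $E[V'_q-V'_{n-1}\mid\mathcal F_n]\le1/(2\lambda)$ for $p<n\le q$. Expanding powers into ordered sums, as in Khasminskii's lemma, gives $E[(V'_q-V'_p)^j\mid\mathcal F_p]\le j!(2\lambda)^{-j}$. Each window thus contributes a factor at most $2$ to the exponential moment. ∎

**The coupled orbit with the same itinerary.** Let $z(0)$ be uniform on $X$. At site $i$ and time $n$, let $\hat T$ be the branch of $(1-\varepsilon)T_\varepsilon$ belonging to the cell of $z_i(n)$, extended to $\mathbb R$ by its formula. Set $x(M)=z(M)$ and solve

$$x_i(n+1)=\hat T(x_i(n))+\varepsilon(Px(n))_i$$

backwards. The solution is unique because $|\hat T'|\ge1-\varepsilon>\varepsilon$. The difference $e=x-z$ satisfies

$$e_i(n+1)=q_i(n)e_i(n)+f_i(n),\qquad f_i=\varepsilon(Pz)_i+\varepsilon((P-I)e)_i+\hat T(z_i)-T(z_i).\tag{6}$$

Here $q_i$ is $\varepsilon$ plus a difference quotient of $\hat T$. Thus $q_i\ge1$ in the middle cell, and $q_i=-4+O(\varepsilon)$ in the outer cells. Also $|\hat T(z_i)-T(z_i)|\le C\varepsilon|z_i|$.

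Cut all blocks at time $M$, and write $\|e\|=\max_n|e(n)|$. For a block $I$ of site $i$, sums of $f_i$ over subintervals of $I$ are bounded by

$$\Omega_I=O_I+C_0\varepsilon|I|^{1-\alpha}+2\varepsilon|I|\,\|e\|,\qquad O_I=\varepsilon\sum_jP_{ij}S_j(I),$$

where $C_0$ is a large constant. Let $E_I=\max_I|e_i|$, and let $I^+$ be the next block, with $E_{I^+}=0$ if there is none. Since $q_i\ge1$ on the middle steps, Abel summation gives $E_I\le E_{I^+}/3+2\Omega_I$. Hence

$$\max_IE_I\le3\max_I\Omega_I,\qquad\sum_IE_I\le3\sum_I\Omega_I.$$

Apply the first bound only to times $\ge n$, replacing the last term of $\Omega_I$ by $2\varepsilon\sum_{k\ge n}|e(k)|$. Gronwall's inequality gives

$$\|e\|\le C\bigl(\max_IO_I+\varepsilon N^{1-\alpha}\bigr).\tag{7}$$

In particular $\|e\|=O_P(N^{-\alpha})$ by Lemma 2.

Define $Q(\eta)=\sum_i\sum_I\min(|I|,\eta N)^\alpha\Omega_I$. By (7),

$$Q(\tau)\le C+\sum_i\sum_I|I|^\alpha O_I+C\varepsilon M^\alpha\sum_jS_j([0,M)).$$

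Since $P_{ii}=0$, the blocks of site $i$ are independent of the sums that enter $O_I$. Lemma 2 and Hölder's inequality give

$$\limsup_NEe^{\lambda Q(\tau)}<\infty\quad\text{for every }\lambda.\tag{8}$$

Moreover,

$$Q(\eta)\to0\quad\text{in probability as }N\to\infty\text{ and then }\eta\to0.\tag{9}$$

To see this, note that the last term of $\Omega_I$ contributes $O_P(\eta^\alpha)$. Given the blocks of site $i$, the other two terms have expected contribution at most $CN^{-1}\sum_I|I|\min(1,\eta N/|I|)^\alpha$. This tends to zero by Lemma 1 and dominated convergence.

**Admissibility.** Let $\mathcal A$ be the event that $x_i(n)$ is interior to the cell of $z_i(n)$ for all $i$ and $n<M$. On $\mathcal A$, $x$ is an orbit of (1). We show that $P(\mathcal A)\to1$.

Put $\omega(n)=1-|z_i(n)|$ and assume $\|e\|\le1/8$. While $\omega(n)<1/4$, we have $\omega(n+1)=4\omega(n)$ and $e_i(n)=-e_i(n+1)/4+O(\varepsilon)$. Iterating until $\omega\ge1/4$ or until time $M$ gives $|e_i(n)|\le\omega(n)/2+C\varepsilon$.

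So if $\omega(n)\ge C_1\varepsilon$ at all sites and times $n\le M$, with $C_1$ large, then $|x_i(n)|\le1-4\varepsilon$ throughout. It follows that $|\hat T(x_i(n))|<(1-\varepsilon)^2$. This implies $\mathcal A$, because the injective map $\hat T$ sends its cell onto $[-(1-\varepsilon)^2,(1-\varepsilon)^2]$.

If $\omega(n)<C_1\varepsilon$, the next block starts within $4C_1\varepsilon$ of $\pm1$. There are $O_P(N^\alpha)$ blocks, their initial points have bounded densities, and $\varepsilon N^\alpha\to0$. The claim follows.

**The Jacobian.** Every branch of $T$ is onto. Hence $z(0)\mapsto x(0)$ is a bijection from $\mathcal A$ to $X$, up to null sets. For a density $\rho$ and a bounded orbit functional $\Psi$,

$$\int_X\Psi(x)\rho(x(0))\,dx(0)=\int_{\mathcal A}\Psi(x)\rho(x(0))J_N\,dz(0),\qquad J_N=\prod_{n<M}\frac{\prod_i|T'(z_i(n))|}{|\det(\operatorname{diag}\hat T'(x(n))+\varepsilon P)|}.\tag{10}$$

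Because $P$ has zero diagonal, each determinant equals $\prod_i\hat T'(x_i)$ times $1+O(\varepsilon^2)$. With $\Delta_i(n)=\log|T'(z_i(n))|-\log|T'(x_i(n))|$, we get

$$\log J_N=K\varepsilon M+\sum_{i,n}\Delta_i(n)+O\Bigl(\varepsilon^2M+\varepsilon\sum_{i,n}|x_i(n)|^\beta\Bigr).\tag{11}$$

Only middle steps contribute to $\Delta$. On a complete block $I$, let $\tilde z$ be the $T$-orbit with the same itinerary that equals $x_i$ at the last time of $I$. On an unfinished block take $\tilde z=z_i$. Let $r\ge1$ count time backwards from the end of $I$.

Then $|\tilde z|\le Cr^{-\alpha}$ and $\sum_I|\tilde z-z_i|\le CE_I$. The difference $x_i-\tilde z$ has terminal value zero and obeys a recursion like (6), with forcing $f_i+O(\varepsilon r^{-\alpha})$. So $|x_i-\tilde z|\le\Omega_I$. Since $T'(u)=1+2^\beta B|u|^\beta$ and $\beta>1$,

$$-C(r^{\alpha-1}\Omega_I+\Omega_I^\beta)\le\log T'(\tilde z)-\log T'(x_i)\le Cr^{\alpha-1}\Omega_I.$$

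Summing, and using that $\log T'$ is Lipschitz on the middle cell, we obtain on $\mathcal A$

$$\log J_N\le C+CQ(\tau),\qquad\sum_i\sum_{n:\,r\le\eta N}|\Delta_i(n)|\le C\bigl(Q(\eta)+Q(\eta)^\beta\bigr).\tag{12}$$

By (8), $J_N\mathbf 1_{\mathcal A}$ is uniformly integrable.

**Proof of Theorem 1.** Let $\xi$ be the difference of two bounded solutions of (3). On an excursion,

$$\dot\xi_i=q\xi_i+\gamma((P-I)\xi)_i,\qquad q\ge c|Z_i|^\beta=\frac c{d-s}.$$

Either $\int^dq=\infty$, or the excursion contains $\tau$, where $\xi=0$. Variation of constants gives $|\xi(s)|\le2\gamma\int_s^\tau|\xi|$ in both cases. Thus $\xi=0$, which proves uniqueness.

Use the realization in Lemma 1. By (7), the functions $\delta^{-1}e(\lfloor sN\rfloor)$ are almost surely uniformly bounded. Since $2^\beta\delta^\beta=\alpha/N$, equation (6) divided by $\delta$ is an Euler scheme for (3) on compact subsets of the interior of each excursion. Arzelà–Ascoli and a diagonal argument give subsequential limits. These solve (3), the term $Pw$ converging by dominated convergence. Uniqueness gives convergence of the whole sequence to $w$.

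At times with $r>\eta N$, the quantity $N\Delta_i(\lfloor sN\rfloor)$ converges boundedly and almost everywhere to $(1+\alpha)(|Z_i|^\beta-|Y_i|^\beta)$. The remaining times are negligible by (9) and (12). Fatou's lemma gives absolute convergence in (4). The error in (11) vanishes, since $x(\lfloor sN\rfloor)\to0$ for almost every $s$. Hence $J_N\mathbf 1_{\mathcal A}\to D$ in probability.

By $L^1$ approximation we may take $\rho$ continuous. We can then replace $\rho(x(0))$ by $\rho(z(0))$ on the right of (10). Lemma 1 for the density $\rho$, together with uniform integrability, proves (b). Taking $\Psi=1$ completes (a).

Applying (b) with horizon $s$ shows that $Y(s)$ has the law of $Z(s)$ under an equivalent measure. So its coordinates are almost surely nonzero. Fubini's theorem and (b) now give (c). ∎

**Proof of Theorem 2.** Since $D>0$, we may work under $\mathbb P_0$.

Fix a target $p\in[0,1]^K$ and take $\tau=s$. At each site, require the following within a short local time:

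- There are $\lceil\tau/\eta\rceil+1$ excursions with lengths in $[\eta,\eta+\eta^2]$. Their signs are evenly distributed, with a proportion $p_i$ positive.
- All other excursions have total length below $\eta$.
- Their contribution to $G_i$, or the Brownian forcing if $B\le5/2$, stays below $1/4$ in modulus.

This event has positive probability if the local time is short enough. For small $\eta$, each $G_i$ then oscillates by at most $1$ on intervals of length $3\eta$. By (7), $|w|\le C$ with $C$ independent of $\eta$, whereas $|Z_i|\ge(2\eta)^{-\alpha}$. Thus $Y_i$ and $Z_i$ have the same sign, and $\Phi_i(s)=p_i+O(\eta)$.

For the second claim, let $\Xi(t)$ be the proportion of positive coordinates of $Y(t)$ in $A$ minus that in $A'$. If $\Phi_A=\Phi_{A'}$ on $[1,2]$, then $\Xi(t)=\Xi(t+1)$ for almost every $t\in(0,1)$. Since $Y$ is continuous at $1$ with nonzero coordinates, $\Xi$ is almost everywhere constant near $0$.

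But $|Z_i(t)|\to\infty$ as $t\to0$, so near $0$ the signs of $Y$ are those of $Z$. Take an excursion of a site $i\in A$ starting at a small time $g$. By independence, all other sites have constant sign near $g$. The function $Z_i$ takes both signs on sets of positive measure in every left neighbourhood of $g$. This is a contradiction. ∎

## 4. Decay of the state

Let $B>5/2$, and let $Y$ be the process for $\theta=1$ under $\mathbb Q$. Replacing $N$ by $N/\theta$ shows that the process for general $\theta$ is $\theta^\alpha Y(\theta s)$. So we must find the long-time behaviour of $Y$.

Let $H_j=G_j+\int_0^\cdot w_j$, the principal value integral of $Y_j$. On each excursion of site $i$,

$$dY_i=(\alpha\varphi(Y_i)-Y_i)\,ds+d(PH)_i.\tag{13}$$

An excursion $[g,d)$ begins with an *injection*, whose mark is now $Y_i(g)$, and ends with a blow-up. Almost surely, each injection occurs inside excursions of all the other sites. Until the next blow-up, $Y$ solves

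$$\dot y=\alpha\varphi(y)+(P-I)y.\tag{14}$$

Write $\zeta(y)$ for the blow-up time of (14). The *quiet periods* $[g,g+\zeta(Y(g)))$ are disjoint and cover almost all times.

**Distribution of the injections.**

**Lemma 3.** *In the usual filtration of $Y$, the point process of injection times and marks at site $i$ has compensator $d\Lambda_i(s)\,du$, with $\Lambda_i$ continuous.*

*Proof.* For one site under $\mathbb P_0$, let $\mathfrak e$ list the excursions completed by time $t$, and let $g$ be their total length. By Mecke's formula, $(\mathfrak e,Z(g))$ has law

$$\nu(d\mathfrak e)\,\mathbf 1\{g<t<g+|u|^{-\beta}\}\,du,$$

with a measure $\nu$ that does not depend on $t$. The map $Z(g)\mapsto Z(t)$ has Jacobian $\exp((1+\alpha)\int_g^t|Z|^\beta)$.

Take the product over sites and multiply by (4) with $\tau=t$. Restrict to the event $g:=g_i=\max_jg_j$, and change variables from $Z(t)=Y(t)$ to $y=Y(g)$. The field (14) has divergence $(1+\alpha)\sum_j|y_j|^\beta-K$. The $\mathbb Q$-law of the completed excursions and $y$ is therefore

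$$\exp\Bigl\{Kg+(1+\alpha)\sum_j\Bigl[\int_0^{g_j}(|Z_j|^\beta-|Y_j|^\beta)-\int_{g_j}^g|Y_j|^\beta\Bigr]\Bigr\}\,\mathbf 1\{g<t<g+\zeta(y)\}\,\nu^{\otimes K}(d\mathfrak e)\,dy.$$

By the uniqueness argument in Theorem 1, $Y$ on $[0,g)$ is determined by $\mathfrak e$ and $(y_j)_{j\ne i}$. So only the indicator depends on $y_i$.

Sum over $t\in2^{-n}\mathbb N$, keeping the event $t-2^{-n}\le g<t$, and let $n\to\infty$. Monotone convergence shows that for every predictable $\Psi\ge0$, the functional $f\mapsto E\sum_g\Psi_gf(Y_i(g))$ is a multiple of $\int f\,du$. This is the asserted form. A compensator has mass at most one at any single time, so $\Lambda_i$ cannot jump. ∎

We use the time-change theorem [17]: marked point processes with continuous compensators $d\Lambda_i\,du$ and no common jumps become independent Poisson processes in the clocks $\Lambda_i$. Thus, after any stopping time, each site reads its marks from its own fresh Poisson *stack*, in order of local time. A stack is extended independently if its clock is bounded.

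**Motion between blow-ups.** Say that a solution of (14) *has sign $\pm$* if $\zeta<\infty$ and all its coordinates have that sign on $[\sqrt\zeta,\zeta)$. Fix the initial coordinates $y_j$, $j\ne i$, and vary $y_i=u$.

**Lemma 4.** *(a) For all $t>0$, $\operatorname{Leb}\{u:\zeta>t\}\le Ct^{-\alpha}$.*

*(b) There is a bounded continuous function $k_i\ge0$ of $(y_j)_{j\ne i}$, with $k_i(0)>0$, such that, uniformly as $t\to\infty$,*

$$t^\alpha\operatorname{Leb}\{u:\zeta>t,\ \text{sign}\ \pm\}\to k_i,\qquad t^\alpha\operatorname{Leb}\{u:\zeta>t\}\to2k_i.$$

*Proof.* Let $\pi$ be the reversible probability of $P$, and put $\bar y=\sum_j\pi_jy_j$. The flow preserves order. The difference $\xi\ge0$ of two ordered solutions satisfies $\dot{\bar\xi}\ge c\bar\xi^{1+\beta}$. So both can survive for time $t$ only if $\bar\xi(0)\le Ct^{-\alpha}$. This proves (a).

The inequality $d|y|/ds\ge\alpha|y|^{1+\beta}-2|y|$ shows that $|y(s)|\le C$ for $s\le\zeta-1$. For (b) it therefore suffices to prove convergence along data $y^n\to y$ and times $t_n\to\infty$. This gives both uniformity and continuity.

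If no $u$ gives a global solution for the limiting data, the sets are eventually empty, and we put $k_i=0$. Otherwise, by (a), there is exactly one such value $u^*$, and the sets shrink to it. Let $\psi=\partial y/\partial u\ge0$ along that solution. Then

$$\dot\psi=(P-I)\psi+(1+\alpha)\operatorname{diag}(|y_j|^\beta)\psi.$$

Thus $\bar\psi$ increases from $\pi_i$ to a limit $m\le\infty$. Put $k_i=1/m$. In particular $k_i(0)=1/\pi_i$.

If $m=\infty$, apply the proof of (a) from a fixed time $s$. It gives $\limsup t_n^\alpha\operatorname{Leb}\{\zeta>t_n\}\le C/\bar\psi(s)$, which tends to zero as $s\to\infty$.

Suppose $m<\infty$. Since $\psi_j(s)\ge(e^{s(P-I)}\psi(0))_j\ge c$ for $s\ge1$, we have $\int|y|^\beta<\infty$, and hence $y(s)\to0$. A global solution never has all coordinates of one strict sign, by comparison with spatially constant solutions. Therefore $|y|\le2|y-\bar y\mathbf 1|$, and the spectral gap of $I-P$ makes the decay exponential.

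So the solution enters the local stable manifold of the origin, which is tangent to $\{\bar y=0\}$. The positive vector $\psi$ is transverse to this manifold. For the data $y^n$ we thus obtain values $u_n^*\to u^*$ whose solutions decay exponentially, uniformly in $n$.

Now take $u=u_n^*+\lambda t_n^{-\alpha}$ with $\lambda$ bounded, and let $s_n=(\log t_n)^2$. As long as the solution stays within $t_n^{-\alpha/2}$ of the one for $u_n^*$, we have $\int_s^{s_n}|y|^\beta\le Ce^{-cs}+o(1)$. This bounds $\psi$ and improves the distance to $O(t_n^{-\alpha})$, so the estimate holds up to $s_n$. The equation for $\psi$ then gives $\psi(s_n)\to m\mathbf 1$. Consequently,

$$y(s_n)=t_n^{-\alpha}(m\lambda\mathbf 1+o(1)).$$

For $\lambda\ne0$, comparison with constant solutions shows that the solution has the sign of $\lambda$ and that $\zeta\sim|m\lambda|^{-\beta}t_n$. By (a), only bounded $\lambda$ matter. This proves (b). ∎

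**Returns to the origin.** Put $\Lambda=\sum_i\Lambda_i$ and $\Theta(s)=\sum_i\int_0^sk_i(Y)\,d\Lambda_i$.

**Lemma 5.** *Almost surely, $\Lambda(s)\to\infty$ and $\Lambda(s)=O(\Theta(s))$ as $s\to\infty$.*

*Proof.* By Lemmas 3 and 4(a), no quiet period is infinite, and the sum of $\min(\zeta,1)$ over quiet periods has compensator at most $C\Lambda$. If $\Lambda$ were bounded, their total length would be finite, which is impossible.

Choose $\eta>0$ so that each $k_i$ is bounded below by a positive constant on $\{|y|\le\eta\}$. Call an injection a *return* if $|Y(g)|\le\eta$. The number of returns has a continuous compensator at most $C\Theta$, and is asymptotic to that compensator if it diverges. It therefore suffices to prove the following claim. From any stopping time, with conditional probability bounded below, a return occurs before $\Lambda$ increases by $2$.

*Estimates at one site.* Suppose site $j$ has no blow-up in $(s,s')$, where $s'-s\le1$, and $(PH)_j$ oscillates there by at most $1$. Subtract from $Y_j$ the solution of $\dot z=\alpha\varphi(z)$ with the same terminal value, finite or infinite. By (13), Abel summation and Gronwall's inequality, as for (7), the difference is bounded by a constant. Under this bound on the forcing we obtain three estimates.

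(i) We have $\int_s^{s'}|Y_j|\le C(s'-s)^{1-\alpha}$.

(ii) From a large value $u$, $Y_j$ keeps its sign, stays above $|u|/2$ in modulus, and blows up within time $2|u|^{-\beta}$.

(iii) An excursion with large mark $u$ has length $|u|^{-\beta}(1+O(1/|u|))$ and integral $(1-\alpha)^{-1}\operatorname{sgn}(u)|u|^{1-\beta}+O(|u|^{-\beta})$.

Call a family of atoms *negligible* if $\sum|u|^{-\beta}$ and all partial sums of $\operatorname{sgn}(u)|u|^{1-\beta}$ are at most $\eta'$ in modulus. The partial sums are taken in order of local time, as principal values, which exist because $\beta>3/2$. Cutting off by length or by mark gives the same principal value, since by (iii) the cutoffs differ by $O(1)$ in $|u|$. Negligible atoms thus take time $O(\eta')$ and change $H_j$ by $O(\eta')$.

For any $R$, the atoms with $|u|>R+1$ in a sufficiently short local time $v$ are negligible with positive probability. Independently, we can prescribe the number and ranges of the other atoms there.

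*Choice of scales.* Given $R_0$, choose $t_0$ small, then $R$ large, then $\eta'$ and $v\le1/(2K)$ small. Iterating $R_0\mapsto R$ produces $K$ consecutive intervals $(R_0,R)$. Let $R_*$ be the top of the last one.

With probability $1-e^{-1}$, an injection with mark in $[R_*,R_*+1]$ occurs before $\Lambda$ increases by $1$. At its time $\sigma$, one of the $K$ intervals contains no $|Y_j(\sigma)|$. Use that pair $(R_0,R)$. Each site has $|Y_j(\sigma)|\le R_0$ or $|Y_j(\sigma)|\ge R$, and at least one is of the second kind.

*First stage: every site blows up.* Require each stack to contain, in local time $v$, exactly $\lceil4t_0R^\beta\rceil+2$ marks in $[R,R+1]$, with all other atoms negligible. Put $\ell=2^{\beta+2}R^{-\beta}$.

As long as the forcing oscillates by at most $1$ on windows of length $\ell$, estimates (i)–(iii) apply. Such a window contains at most two incomplete excursions, boundedly many prescribed ones, and negligible ones. The oscillation is therefore $O(R^{1-\beta})$. By continuity this bound persists until $\sigma+t_0$, and by (iii) the prescribed marks are not exhausted before then.

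Sites of the second kind blow up within time $2R^{-\beta}$. After its first blow-up, any site $j$ satisfies

$$H_j(s')-H_j(s)\ge\tfrac R2(s'-s)-1.$$

As long as the sites of the first kind stay above $-R_0-4$ until their first blow-up, all increments of $H$ are at least $-2$. By (13) and the choice of $t_0$, those sites then stay above $-R_0-3$. So this condition also persists.

If a neighbour of such a site $j$ has blown up at time $s$, then (13) gives $Y_j(s')\ge-R_0-3+\frac R4(s'-s)$ until $j$ blows up. For large $R$, comparison with the scalar equation forces that blow-up by time $s+t_0/K$.

The lattice is connected, so every site has blown up by $\sigma+t_0$. At the first time this holds, each site is either between excursions or has $|Y_j|\ge R/2$. Each clock has advanced by at most $v$. These conclusions describe an event observable at that stopping time, with conditional probability bounded below.

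*Second stage: every site is injected near zero.* Take fresh stacks. Require each to contain a mark in $[-\eta/2,\eta/2]$ within local time $v$, preceded only by negligible atoms. The same continuity argument bounds the oscillation of the forcing by $O(R^{1-\beta})$ for time $\ell$.

By (ii), every site receives its small mark within that time. By (13), it then moves by less than $\eta/2$ during the rest of that time. The last of these injections is a return. The two stages increase $\Lambda$ by at most $2Kv\le1$, which proves the claim. ∎

**Proof of Theorem 3.** Let $\sigma_v$ be the time at which $\Theta$ reaches $v\theta^\alpha$. By Lemma 5, $\Lambda(\sigma_v)=O_P(\theta^\alpha)$. Record each quiet period by $\Theta(g)/\theta^\alpha$, its sign, and $\zeta/\theta$. By Lemmas 3 and 4(b), the number of periods before $\sigma_v$ with a given sign and $\zeta>t\theta$ has compensator

$$(t\theta)^{-\alpha}\sum_i\int_0^{\sigma_v}(k_i(Y)+o(1))\,d\Lambda_i\longrightarrow vt^{-\alpha}\quad\text{in probability}.$$

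The corresponding compensator for periods with no sign tends to zero. Convergence of compensators to a continuous deterministic measure implies convergence to the Poisson process with that intensity [16, Ch. VIII]. Since $\operatorname{Leb}\{u>0:u^{-\beta}>t\}=t^{-\alpha}$, the limit is exactly the process of signs and lengths that defines $Z_1$.

By Lemma 4(a), the total length of the periods shorter than $\eta\theta$ before $\sigma_v$ has compensator at most

$$C\Lambda(\sigma_v)(\eta\theta)^{1-\alpha}=\theta\,O_P(\eta^{1-\alpha}).$$

In each longer period, all sites share its sign except during a time $\sqrt\zeta=o(\theta)$. Letting $\theta\to\infty$ and then $\eta\to0$, we obtain

$$\Bigl(\theta^{-1}\int_0^{\theta s}\mathbf 1\{Y_i>0\}\Bigr)_{i\le K}\Longrightarrow\Bigl(\int_0^s\mathbf 1\{Z_1>0\}\Bigr)_{i\le K},$$

locally uniformly in $s$. Taking increments over $[s-1,s]$ proves the theorem. ∎

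## 5. Discussion

The state observed in [1] exists in the weak coupling limit for every $B>2$, and its law is given by (3) and (4). The simulation in [1], with $B=3$, $\varepsilon=10^{-3}$ and $N=10^4$, corresponds to $\theta=10$. The proofs of Theorems 1 and 2 use only that $P$ is stochastic with zero diagonal, so they also cover other finite networks.

For $B>5/2$ the state has a lifetime of order $1/\varepsilon$. On shorter scales the site averages are independent, and at $N\approx\theta/\varepsilon$ they are still random and distinct. As $\theta\to\infty$ they merge into one Lamperti variable. This final state is random but spatially homogeneous, so it belongs to none of the three classes defined in [1].

These results hold for fixed $K$, and Theorem 3 takes $\theta\to\infty$ after the limit (2). They do not determine the limit $N\to\infty$ at fixed $\varepsilon$, the case $B=2$, or the behaviour as $\theta\to\infty$ for $2<B\le5/2$.
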